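# Convergence rates for the cell formula in stochastic homogenization of interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach and Ruf bounded the fluctuations of the cell formula for random interfacial energies and left its deterministic error open. Under their hypotheses we improve the fluctuation bound by a power of the cell size, for any number of phases. For two phases we prove an algebraic bound on the deterministic error in every dimension and direction, with no symmetry, convexity or continuity assumption. Under a surface-order variance condition, which holds for media generated locally by a Poisson process, the error on a cube of side $t$ is at most $t^{-1+1/d}$ up to logarithms. This exponent is optimal among bounds that are uniform over media satisfying the condition.

## 1. Setting and results

Let $d\ge2$, $n=d-1$, $c\ge1$, and let $\mathcal M\subset\mathbb R^m$ be finite. Let $\mathcal A_c$ be the set of Borel functions $g:\mathbb R^d\times\mathbb R^m\times\mathbb S^{d-1}\to[1/c,c]$ with $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$. A *medium* is a jointly measurable random element of $\mathcal A_c$ on a complete probability space. It is *stationary* if its translations in $x$ are realized by a measure-preserving action of $\mathbb R^d$.

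Fix phases $a\ne b$ and an arbitrary direction, and rotate coordinates so that this direction is $e_d$. Write $x=(x',z)$, and let $u_0=b$ for $z>0$ and $u_0=a$ otherwise. A *box* $R$ is the product of an open cube in $\mathbb R^n$ and an interval $(-L,L)$. Let $\mathcal U(R)$ be the set of $u\in BV_{\rm loc}(\mathbb R^d;\mathcal M)$ such that $u-u_0$ has compact support in $R$. Put
$$F(u)=F_g(u)=\int_{S_u\cap R}g(x,u^+-u^-,\nu_u)\,d\mathcal H^n .$$
The cell formula is
$$X_{t,\ell}=t^{-n}\inf_{\mathcal U(R)}F,\qquad R=(-t/2,t/2)^n\times(-\ell/2,\ell/2).$$
It is nonincreasing in $\ell$, with limit $X_{t,\infty}$. For stationary media, tiling gives $\mathbb EX_{kt,\ell}\le\mathbb EX_{t,\ell}$ for $k\in\mathbb N$, and
$$g_{\rm hom}:=\lim_{t\to\infty}\mathbb EX_{t,t}=\inf_{t,\ell}\mathbb EX_{t,\ell}.$$
For ergodic media this is the homogenized surface tension [BR, BR2].

The quantitative hypothesis of [BR] is the following.

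**(SG)** There is a weight $0\le\pi\in L^1(0,\infty)$ such that, for every $Z:\mathcal A_c\to\mathbb R$ with $Z(g)$ measurable,
$$\operatorname{Var}Z(g)\le \mathbb E\int_0^\infty\!\!\int_{\mathbb R^d}\big(\partial_{B_{r+1}(x)}Z\big)^2dx\,(r+1)^{-d}\pi(r)\,dr .$$
Here $\partial_UZ$ is the oscillation of $Z$ over those $g'\in\mathcal A_c$ that equal $g$ outside $U$. As in [BR], only measurable majorants of it are used.

### Previous results

Bach and Ruf proved that $X_{t,\ell}\to g_{\rm hom}$ in stationary ergodic media as $t\ge\ell\to\infty$ [BR, Theorem 3.1]. Under (SG), for $p\ge1$ and $1\le\ell\le t$, they proved [BR, Theorem 3.3]
$$\|X_{t,\ell}-\mathbb EX_{t,\ell}\|_{L^{2p}}\le Cp\Big(\int_0^\infty(1+r)^{2p(d-1)}\pi\,dr\Big)^{\frac1{2p}}\Big(\frac{\ell}{t^{d-1}}\Big)^{1/2}.\tag{1.1}$$
For squares in the plane this gives no decay. They obtained no bound on $\mathbb EX_{t,\ell}-g_{\rm hom}$, and noted that Alexander's method does not adapt well to $d\ge3$.

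In $d=2$, two-phase interfaces are paths. For i.i.d. first passage percolation the normalized deterministic error is $O(t^{-1/2}\log t)$ [Al], and the logarithm was later improved to $\sqrt{\log t}$ [DK, Te]. See [ACS] for continuum path problems.

For i.i.d. lattice cuts, normalized variance bounds of order $t^{1-d}$ are known [Z, RT], with a logarithmic gain for top-to-bottom cuts [DeG]. These use independence. Zhang [Z] also indicates how to obtain a convergence rate for axis-parallel cylinders, a setting with reflection symmetry. I know of no earlier rate in $d\ge3$ for general directions or without symmetry.

### New results

Constants $C$ depend only on $d,c,|\mathcal M|$, and on $\pi$ when (SG) is assumed.

**Theorem 1 (fluctuations, any number of phases).** Assume (SG). For $p\ge1$ and $1\le\ell\le t$,
$$\|X_{t,\ell}-\mathbb EX_{t,\ell}\|_{L^{2p}}\le Cp\Big(1+\int_0^\infty(1+r)^{dp}\pi\,dr\Big)^{\frac1{2p}}\Bigg(\frac{\min\{\ell,\;t^{\frac{d-1}{2d-1}}\}}{t^{d-1}}\Bigg)^{1/2}.$$

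Thus $\operatorname{Var}X_{t,t}\le Ct^{-2/3}$ for $d=2$ and $\operatorname{Var}X_{t,t}\le Ct^{-8/5}$ for $d=3$, where (1.1) gives $C$ and $Ct^{-1}$. The moment required of $\pi$ is never higher than in (1.1).

**Theorem 2 (deterministic error).** Let $\mathcal M=\{a,b\}$. Assume stationarity and (SG) with $\int_0^\infty(1+r)^d\pi\,dr<\infty$. For $1\le\ell\le t$,
$$0\le\mathbb EX_{t,\ell}-g_{\rm hom}\le C\ell^{-(1-1/d)^2}.$$

By Theorem 1, the same bound holds for $\|X_{t,\ell}-g_{\rm hom}\|_{L^2}$.

For two phases we relabel $a=0$, $b=1$ and write $F(u)=\int_Rg(x,\nu_u)\,d|Du|$, where $\nu_u=Du/|Du|$. The integrand need not be even in $\nu$. For $\sigma>0$ consider the following condition.

**(V$_\sigma$)** For every bounded box $R$ with base side $T$, and all deterministic bounded Borel functions $0\le\kappa\le1$ and $W\ge0$,
$$\operatorname{Var}\inf_{u\in\mathcal U(R)}\Big\{F(u)+\int_R\kappa\,d|Du|+\int_R W|u-u_0|\,dx\Big\}\le\sigma^2T^n .$$

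This holds with $\sigma\le C$ for media generated locally by a marked Poisson process (Lemma 6).

**Theorem 3 (optimal uniform exponent).** Let $\mathcal M=\{a,b\}$.

(a) Assume stationarity and (V$_\sigma$). For $0<\ell\le t$ and $\delta=\sigma^2\ell^{1-d}$,
$$0\le\mathbb EX_{t,\ell}-g_{\rm hom}\le C\,\delta^{1/d}\log^{1+2/d}(2+1/\delta).$$

(b) For some $c=c(d)$ and all large $t$ there is a stationary medium satisfying (V$_\sigma$), with $\delta=\sigma^2t^{1-d}\to0$ as $t\to\infty$, such that
$$\mathbb EX_{t,t}-g_{\rm hom}\ge C^{-1}\delta^{1/d}/\log(1/\delta).$$

**Scope.** The medium in (b) depends on $t$; sharpness for one fixed medium is not claimed. In $d=2$, part (a) has Alexander's exponent with a larger logarithm.

I do not bound the deterministic error for general multiphase integrands. Theorems 2 and 3(a) do cover integrands $\mathsf d(u^+,u^-)\varphi(x,\nu)$ with $\mathsf d$ a metric on $\mathcal M$ and $\varphi$ even in $\nu$. Indeed, replace $u$ by $b$ on $\{\mathsf d(u,a)>s\}$ and by $a$ elsewhere. On average over $s\in(0,\mathsf d(a,b))$ this does not increase the energy, so the cell problem reduces to two phases.

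**Method.** As in [Al], we deduce a bound on the mean from bounds on fluctuations. We add a small random field, in the spirit of [AW]. After averaging over it, the coarse-grained minimizer is nearly deterministic. Submodularity, familiar from plane-like minimizers [CL], then lets us replace a deterministic shape by a flat one. For Theorem 3 we flatten only on sparse lattices of columns and combine the resulting interfaces by max-flow/min-cut duality.

All infima below are measurable by the projection theorem, as in [CDSZ, Appendix A]. Near-minimizers are used only to compare infima for a fixed realization, so no measurable selection is needed.

## 2. Fluctuations

For $u\in\mathcal U(R)$, let $\mu_u$ be the restriction of $\mathcal H^n$ to $S_u\cap R$. Dyadic cubes are half-open. Since minimizers need not exist, we first prove a version of the classical density estimates for minimizing sequences.

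**Lemma 4.** Let $R$ be a bounded box with base side $t\ge1$. Let $\mathcal V$ be the set of $u\in\mathcal U(R)$ such that

1. $\mu_u(B_\rho(x))\le C\rho^n$ for all $x$ and all $\rho\ge1$;
2. for each dyadic $\rho\in[1,t]$, at most $C(t/\rho)^n$ dyadic cubes of side $\rho$ have positive $\mu_u$-measure.

If $C$ is large enough, then $\inf_{\mathcal V}F_g=\inf_{\mathcal U(R)}F_g$ for every $g\in\mathcal A_{3c}$.

*Proof.* Any $u$ with energy within $1$ of the infimum satisfies property 1: compare it with the function obtained by putting $u_0$ in the ball.

Take a minimizing sequence $u_k$ with $\mu_k:=\mu_{u_k}\rightharpoonup\mu$. The mass of $\mu$ is at most $Ct^n$. Let $H=\{z=0\}$, and suppose $B_{4\rho}(x)\cap H=\emptyset$. By the relative isoperimetric inequality, any phase $m_k$ occupying a fixed fraction of this ball satisfies
$$|\{u_k\ne m_k\}\cap B_{4\rho}(x)|\le C\mu_k(B_{4\rho}(x))^{d/n}.$$
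If $B_{2\rho}(x)\subset R$, choose the most frequent phase. Otherwise choose $m_k=u_0(x)$, which occupies a fixed fraction because $R$ is convex. In both cases we may replace $u_k$ by $m_k$ in a concentric ball of radius in $(\rho,2\rho)$. Averaging over the radius gives
$$\mu_k(B_\rho(x))\le C\rho^{-1}\mu_k(B_{4\rho}(x))^{d/n}+o(1).$$

Hence $\vartheta(x,\rho)=\limsup_k\rho^{-n}\mu_k(B_\rho(x))$ satisfies $\vartheta(x,\rho)\le C\vartheta(x,4\rho)^{d/n}$. Once $\vartheta$ is small, it decays doubly exponentially along the radii $4^{-j}\rho$, and so $\mu(B_r(x))=o(r^d)$. A measure with this property at every point of an open set vanishes there. Therefore
$$\mu(\overline B_{2\rho}(x))\ge C^{-1}\rho^n\quad\text{if }x\in\operatorname{supp}\mu,\ \operatorname{dist}(x,H)\ge2\rho .$$
It follows that $K=\operatorname{supp}\mu\cup(H\cap\overline R)$ is covered by $C(t/\rho)^n$ balls of radius $\rho$, for each $\rho\le t$.

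Consider the finitely many closed unit grid cubes that meet $R$ but not $K$. Along a subsequence, $u_k$ converges strongly in $BV$ to a constant on a neighbourhood of each. Touching cubes have the same constant, and the constant is $u_0$ if the cube is not contained in $R$. Replace $u_k$ by these constants on these cubes. The result is admissible, and its energy changes by $o(1)$ by the trace inequality. Its jumps in $R$ lie within distance $\sqrt d$ of $K$, which gives property 2. ∎

Apply property 2 with $\rho\in(t/2,t]$. Within distance $Ct$ above and below $H$ there are horizontal layers without jumps, in which $u=u_0$. Setting $u=u_0$ beyond these layers does not increase the energy. By scaling, there is thus $C_1\ge1$ such that, for all $t>0$,
$$X_{t,\ell}=X_{t,\infty}\qquad\text{if }\ell\ge C_1t.\tag{2.1}$$
A lattice analogue appears in [DeG].

The oscillation of $X_{t,\ell}$ can be nonzero far from a given minimizer, because lowering $g$ there may create a new one. We therefore replace the minimum by a soft minimum.

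**Lemma 5.** Let $R$ have base side $t$ and height at most $t$, and let $1\le s\le t$. For $g\in\mathcal A_c$ and bounded Borel $P:\mathcal V\to\mathbb R$ there is a number $Y(g,P)$, concave in $P$, such that
$$0\le Y(g,P)-\inf_{\mathcal V}(F_g+P)\le C(t/s)^n,\tag{2.2}$$
$$\int_{\mathbb R^d}\big(\partial_{B_\rho(x)}Y(\cdot,P)\big)^2dx\le C\rho^{2d}\,s\,t^n\qquad(\rho\ge1).\tag{2.3}$$

*Proof.* We may assume $s$ is dyadic. For $j\ge0$ with $s_j:=4^js\le t$, put $\tau_j=2^{jn}$. Let $A_j(u)$ be the union of the dyadic cubes of side $s_j$ with positive $\mu_u$-measure, and let $\mathcal F_j=\{A_j(u):u\in\mathcal V\}$. Such a set is specified by starting at the top scale and listing the occupied children of each occupied cube. Property 2 therefore gives $\log|\mathcal F_j|\le C(t/s_j)^n$.

Let $\gamma_{j,A}$, $A\in\mathcal F_j$, be independent centred standard Gumbel variables. We use the standard identity
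$$\mathbb E_\gamma\min_A(h_A-\tau\gamma_{j,A})=-\tau\log\sum_Ae^{-h_A/\tau}.\tag{2.4}$$
Define
$$Y(g,P)=\sum_j\tau_j\log|\mathcal F_j|+\mathbb E_\gamma\inf_{u\in\mathcal V}\Big\{F_g(u)+P(u)-\sum_j\tau_j\gamma_{j,A_j(u)}\Big\}.$$
This is concave in $P$. We have $\mathbb E_\gamma\max_A\gamma_{j,A}=\log|\mathcal F_j|$ and $\sum_j\tau_j(t/s_j)^n\le2(t/s)^n$, which gives (2.2).

Let $2^j\le\rho<2^{j+1}$, and suppose first that $s_j\le t$. Condition on the Gumbel variables of all other levels. The remaining expectation has the form (2.4) with $\tau=\tau_j$, where $h_A$ is an infimum over $\{u:A_j(u)=A\}$. Let $p_A$ be the probability vector proportional to $e^{-h_A/\tau_j}$.

By property 1, changing $g$ in $B_\rho(x)$ changes $h_A$ by at most $C\tau_j$, and not at all if $A$ misses the ball. Thus (2.4) changes by at most $C\tau_j\sum_{A\cap B_\rho(x)\ne\emptyset}p_A$. Consequently
$$\partial_{B_\rho(x)}Y\le C\rho^n\,\mathsf p(x),\qquad \mathsf p(x)=\mathbb E_\gamma\sum_{A\cap B_\rho(x)\ne\emptyset}p_A\le1.$$
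Moreover $\int\mathsf p\le\max_A|A+B_\rho|\le Ct^ns_j\le C\rho^2st^n$. This proves (2.3) in this case.

If $4^js>t$, then $t\le\rho^2s$. The oscillation is at most $C\min(\rho,t)^n$, and it vanishes outside a set of volume $C\max(\rho,t)^d$. This again gives (2.3). ∎

**Proof of Theorem 1.** By [DG, Proposition 1.10], in the form used in the proof of [BR, Theorem 3.3], (SG) implies
$$\mathbb E|Z-\mathbb EZ|^{2p}\le(Cp^2)^p\,\mathbb E\int_0^\infty\Big(\int\big(\partial_{B_{2(r+1)}(x)}Z\big)^2dx\Big)^p(r+1)^{-dp}\pi(r)\,dr .$$
Apply this to $Z=Y(\cdot,0)$. With $M_p=1+\int(1+r)^{dp}\pi$, Lemmas 4 and 5 give
$$t^n\|X_{t,\ell}-\mathbb EX_{t,\ell}\|_{L^{2p}}\le C(t/s)^n+CpM_p^{1/(2p)}(st^n)^{1/2}.$$
The choice $s=t^{n/(2n+1)}$ makes $(t/s)^n=(st^n)^{1/2}$ and gives one of the two bounds.

For the other, take $Z=t^nX_{t,\ell}$. By Lemma 4,
$$\int(\partial_{B_\rho(x)}Z)^2dx\le C\min(\rho,t)^{2n}(t+2\rho)^n(\ell+2\rho)\le C\rho^{2d}\ell t^n,$$
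and the same moment inequality applies. ∎

**Lemma 6.** Consider two phases. Suppose $g(x,\cdot)$ depends only on the restriction of a marked Poisson process to $B_1(x)$, and any two realizations of $g$ differ by at most $\eta$. Then (V$_\sigma$) holds with $\sigma=C\eta$.

*Proof.* This is the usual Efron–Stein argument. Let $\Psi$ be the infimum in (V$_\sigma$), and let $\Psi^i$ be its value after resampling the $i$-th unit cube. The resampling changes $g$ only in a ball $B_i$ of radius $C$, and only finitely many $i$ matter.

Let $u$ be $\varepsilon$-minimal for $\Psi$, with $\varepsilon$ small. Putting $u_0$ in a ball does not increase the volume term, so $\mu_u(B_i)\le C$. Also $\sum_i\mu_u(B_i)\le CT^n$ and $\Psi^i-\Psi\le\eta\mu_u(B_i)+\varepsilon$. Letting $\varepsilon\to0$ gives $\sum_i(\Psi^i-\Psi)_+^2\le C\eta^2T^n$. The expectation of the left side bounds $\operatorname{Var}\Psi$. ∎

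## 3. Penalized two-phase problems

From now on there are two phases and the medium is stationary. Write $\mathcal U_{T,L}=\mathcal U((0,T)^n\times(-L,L))$.

For $\{0,1\}$-valued functions $u_1,\dots,u_M$, define the *sorted* family $u_{(k)}=\mathbf 1\{\sum_iu_i\ge k\}$. If $\phi_1,\dots,\phi_M$ is a second such family, then
$$\sum_kF(u_{(k)})\le\sum_iF(u_i),\qquad\sum_k|u_{(k)}-\phi_{(k)}|\le\sum_i|u_i-\phi_i|.\tag{3.1}$$
The second inequality holds because its left side equals $|\sum u_i-\sum\phi_i|$. The first follows by repeated use of $F(u\vee v)+F(u\wedge v)\le F(u)+F(v)$. That inequality holds for every nonnegative Borel integrand, by the description of the reduced boundaries of unions and intersections [Ma, Theorem 16.3].

Fix $r>0$ and a subgroup $\Lambda\subset\mathbb Z^n$ of finite index $q$. The *column* over $p\in\mathbb Z^n$ is $r(p+(0,1)^n)\times\mathbb R$. Let $\Sigma$ be the union of the columns over $\Lambda$. For numbers $\kappa,W\ge0$ and a $\{0,1\}$-valued *target* $\phi$, set
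$$J^\phi_{\kappa,W}(u)=F(u)+\kappa|Du|(\Sigma)+W\int_\Sigma|u-\phi|.$$
All terms are restricted to the cylinder over the base of the box. We omit $\phi$ when $\phi=u_0$. Define the cost of the penalty by
$$\Delta_L(\kappa,W)=\lim_{T\to\infty}T^{-n}\,\mathbb E\inf_{\mathcal U_{T,L}}J_{\kappa,W}-g_{\rm hom}\ \ge0,\qquad\Delta_\infty=\inf_L\Delta_L .$$
By tiling and stationarity, the limit exists and is unchanged if $\Sigma$ is translated. When $\Lambda=\mathbb Z^n$ and $\kappa=0$ it does not depend on $r$, and we call it $\Delta_L^*(W)$. For finite $L$ we have
$$\Delta_L(A\kappa,AW)\le A\,\Delta_L(\kappa,W)\qquad(A\ge1),\tag{3.2}$$
$$\Delta_L(\kappa,W)\le\Delta^*_L(W)+c^2\kappa/q,\tag{3.3}$$
$$\Delta_L^*(W)\le\Delta_\infty^*(W+c/L),\tag{3.4}$$
$$\mathbb EX_{t,2L}-g_{\rm hom}\le\Delta_L^*(2nc/t).\tag{3.5}$$

These are proved as follows.

- For (3.2), use $J_{A\kappa,AW}\le AJ_{\kappa,W}-(A-1)\inf F$.
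- For (3.3), average over the $q$ translates of $\Sigma$. Near-minimizers for $\Delta_L^*$ may be taken with area at most $c^2T^n$.
- For (3.4), set $u=u_0$ on $\{|z|>h\}$ and average over $h\in(0,L)$. The added energy is on average at most $\frac cL\int|u-u_0|$.
- For (3.5), take $u\in\mathcal U_{T,L}$. Set it equal to $u_0$ outside the cylinder over a cube slightly smaller than $y+(0,t)^n$, and integrate over $y\in(0,T-t)^n$. The integral of the resulting cell energies is at most $t^nF(u)+2nc\,t^{n-1}\int|u-u_0|$, up to an arbitrarily small error. Minimize in $u$, take expectations and let $T\to\infty$.

Fix also $\rho>0$. A *cell* is a set $r(p+(0,1)^n)\times(k\rho,(k+1)\rho)$ with $p\in\Lambda$ and $k\in\mathbb Z$.

**Lemma 7 (the flat target is best).** Let $T\in qr\mathbb N$ and $L<\infty$. Let $\phi$ be a deterministic target on $\Sigma\cap((0,T)^n\times\mathbb R)$ that is constant on cells and equals $u_0$ for large $|z|$. Then
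$$T^{-n}\,\mathbb E\inf_{\mathcal U_{T,L}}J^\phi_{\kappa,W}\ge g_{\rm hom}+\Delta_\infty(\kappa,W).$$

*Proof.* Let $\beta$ denote the left side. Choose $L'\ge L$ with $\phi=u_0$ for $|z|>L'$. Since $T\mathbb Z^n\subset r\Lambda$, we can extend $\phi$ periodically to $\Sigma$. Let $y_1,\dots,y_M$ represent $r\Lambda/T\mathbb Z^n$, and fix an integer $H>2L'/\rho$. Put
$$\phi_{ij}(x',z)=\phi(x'-y_i,\,z-j\rho),\qquad1\le i\le M,\quad1\le j\le H.$$

On $\Sigma$, the sum $\sum_i\phi(x'-y_i,z)$ is constant on cells and invariant under $r\Lambda$. It is therefore a function $\alpha(z)\in[0,M]$, equal to $M$ for $z>L'$ and to $0$ for $z<-L'$. The step function $A(z)=\sum_{i,j}\phi_{ij}$ satisfies
$$A(z+\rho)-A(z)=\alpha(z)-\alpha(z-H\rho)\ge0,$$
because either $z>L'$ or $z-H\rho<-L'$. So $A$ increases from $0$ to $MH$. Hence every sorted target is flat: $\phi_{(k)}=\mathbf 1_{\{z>z_k\}}$ on $\Sigma$, with $z_k$ deterministic.

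Now work over $(0,S)^n$, with $S\to\infty$ and all other parameters fixed. For each $(i,j)$, fill this base with those cubes $y_i+Tm+(0,T)^n$, $m\in\mathbb Z^n$, that fit inside it. Over each cube use a near-minimizer of the problem translated by $(y_i+Tm,j\rho)$, and use $\mathbf 1_{\{z>j\rho\}}$ elsewhere. Call the result $u_{ij}$. By stationarity, $J_{\kappa,W}^{\phi_{ij}}(u_{ij})$ is bounded by a random variable of mean at most $\beta S^n+O(S^{n-1})$.

By (3.1), sorting both families does not increase the total cost. Each $u_{(k)}$ agrees with $\mathbf 1_{\{z>z_k\}}$ outside a slab that does not depend on $S$. Replacing it by $\mathbf 1_{\{z>z_k\}}$ outside $(1,S-1)^n\times\mathbb R$ therefore costs $O(S^{n-1})$. It is then a competitor for a vertical translate of the flat-target problem. Taking expectations and letting $S\to\infty$ gives $MH(g_{\rm hom}+\Delta_\infty(\kappa,W))\le MH\beta$. ∎

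The next lemma is the main step. It shows that the volume penalty can be strengthened at small cost.

Let $\mathcal Q$ be the set of cells meeting $(0,T)^n\times(-L,L)$. For $Q\in\mathcal Q$ and $\xi\in\mathbb R^{\mathcal Q}$ put
$$m_Q(u)=\int_Q|u-u_0|,\qquad\Psi(\xi)=\inf_{u\in\mathcal U_{T,L}}\{J_{\kappa,0}(u)+\xi\cdot m(u)\}.$$

**Lemma 8.** Fix $\kappa\ge0$, $W>0$ and $L<\infty$. Suppose that for all large $T\in qr\mathbb N$ there is a jointly measurable random concave function $Y:\mathbb R^{\mathcal Q}\to\mathbb R$ such that $Y\ge\Psi$ everywhere and
$$Y(\xi)\le\Psi(\xi)+\varepsilon T^n,\qquad\operatorname{Var}Y(\xi)\le\sigma^2T^n\qquad\text{for }\xi\in[W/2,W]^{\mathcal Q}.$$
Let $0<\theta\le1/4$, and let $\kappa',W'\ge0$ satisfy $\kappa'+dW'(r+\rho)\le\kappa$. Then
$$(1-2\theta)\,\Delta_\infty(\kappa',W')\le\Delta_L(\kappa,W)+\varepsilon+\frac{C\,W'^2\sigma^2}{\theta\,W^3r^n\rho}.$$

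Under (V$_\sigma$), if $\kappa\le1$, the hypothesis holds with $Y=\Psi$ and $\varepsilon=0$.

*Proof.* Write $V=r^n\rho$ for the volume of a cell.

*Step 1: the averaged gradient concentrates.* Let the $\xi_Q$ be i.i.d. and independent of the medium. Take their density $f$ to be a rescaling of the square of a fixed smooth bump, supported in $(W/2,W)$. The variables $\psi_Q=-(f'/f)(\xi_Q)$ are centred and orthogonal, with second moment $C/W^2$. Define
$$w_Q=V^{-1}\mathbb E_\xi\frac{\partial Y}{\partial\xi_Q}=V^{-1}\mathbb E_\xi[Y\psi_Q],\qquad v_Q=\mathbb Ew_Q,$$
where the equality is integration by parts. Apply Bessel's inequality in $\xi$ to $Y(\xi)-\mathbb EY(\xi)$, and then average over the medium. This gives
$$\mathbb E\sum_Q(w_Q-v_Q)^2\le\frac{C\sigma^2T^n}{W^2V^2}.\tag{3.6}$$

*Step 2: a mixture of competitors realizes this gradient.* Let $\mathcal C$ be the closed convex hull of
$$\{(j,m(u)):u\in\mathcal U_{T,L},\ j\ge J_{\kappa,0}(u)\}.$$
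If $Y$ is differentiable at $\xi$, then $\Psi(\zeta)\le Y(\xi)+\nabla Y(\xi)\cdot(\zeta-\xi)$ for all $\zeta\in\mathbb R^{\mathcal Q}$. By the Fenchel–Moreau theorem, $(Y-\xi\cdot\nabla Y,\nabla Y)\in\mathcal C$. In particular $\nabla Y\in[0,V]^{\mathcal Q}$, so $w_Q,v_Q\in[0,1]$. Averaging in $\xi$ gives $(\bar J,Vw)\in\mathcal C$, where
$$\bar J:=\mathbb E_\xi[Y-\xi\cdot\nabla Y]\le\inf J_{\kappa,W}+\varepsilon T^n-\frac{WV}2\sum_Qw_Q.\tag{3.7}$$

Fix the realization. There is a sequence of finite families of competitors, with repetitions allowed, whose average $J_{\kappa,0}$ is at most $\bar J+o(1)$ and whose average $m$ tends to $Vw$. Let $\bar u$ be the mean of such a family, and let $u^s=\mathbf 1_{\{\bar u>s\}}\in\mathcal U_{T,L}$. By (3.1) and the coarea formula,
$$\int_0^1J_{\kappa,0}(u^s)\,ds\le\bar J+o(1),\qquad\int_0^1|Du^s|(Q)\,ds=|D\bar u|(Q).\tag{3.8}$$

*Step 3: the middle level sets are close to deterministic targets.* Let $\hat v=v_Q$ on cells of $\mathcal Q$ below $z=0$, let $\hat v=1-v_Q$ on those above, and let $\hat v=u_0$ elsewhere. The targets $\phi^s=\mathbf 1_{\{\hat v>s\}}$ are deterministic. Let $\chi$ be the nearest-point projection onto $[\theta,1-\theta]$. The Poincaré inequality on a cell gives
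$$\int_\theta^{1-\theta}\!\!\int_Q|u^s-\phi^s|\,dx\,ds=\int_Q|\chi(\bar u)-\chi(\hat v)|\le d(r+\rho)|D\bar u|(Q)+V|\chi(w_Q)-\chi(v_Q)|+o(1).$$
After multiplication by $W'$, the first term is absorbed by the difference $\kappa-\kappa'$. Each level outside $[\theta,1-\theta]$ has energy at least $\inf F$. Thus (3.8) yields
$$\int_\theta^{1-\theta}\inf J^{\phi^s}_{\kappa',W'}\,ds+2\theta\inf F\le\bar J+W'V\sum_Q|\chi(w_Q)-\chi(v_Q)|.\tag{3.9}$$

If $\chi(w_Q)\ne\chi(v_Q)$, then $w_Q+v_Q\ge\theta$. Hence
$$W'|\chi(w_Q)-\chi(v_Q)|\le W'|w_Q-v_Q|\sqrt{\frac{w_Q+v_Q}\theta}\le\frac W4(w_Q+v_Q)+\frac{W'^2}{\theta W}(w_Q-v_Q)^2 .$$
Insert this and (3.7) into (3.9), and take expectations. The terms linear in $w$ and $v$ cancel, and (3.6) bounds the quadratic term. By Lemma 7, the left side has expectation at least $T^n\big(g_{\rm hom}+(1-2\theta)\Delta_\infty(\kappa',W')\big)$. Divide by $T^n$ and let $T\to\infty$. ∎

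## 4. Proof of Theorem 2

Put $\mathcal E(L)=\Delta_L^*\big(\tfrac1{2cL}\big)$.

**Proposition 9.** We have $\mathcal E(L)\le Ce_L$, where

- $e_L=(\sigma^2L^{-n})^{1/(d+1)}$ under (V$_\sigma$), for $L>0$;
- $e_L=L^{-n^2/d^2}$ under the hypotheses of Theorem 2, for $L\ge1/2$.

*Proof.* Since $\mathcal E\le c$, we may assume $e_L$ is small. We apply Lemma 8 with $\Lambda=\mathbb Z^n$ and
$$r=\rho=Le_L,\quad W=\frac1{2cL},\quad W'=2W+\frac{2c}L,\quad\kappa'=0,\quad\kappa=2dW'r\le Ce_L\le1.$$
Under (V$_\sigma$) its hypothesis holds.

Under (SG), take $Y(\xi)=Y(g,P_\xi)$ from Lemma 5, with
$$P_\xi(u)=\kappa|Du|(\Sigma)+\xi\cdot m(u),\qquad s=L^{n/d^2}.$$
Then $Y$ is concave and $Y\ge\inf_{\mathcal V}(F+P_\xi)\ge\Psi$. For $\xi\in[W/2,W]^{\mathcal Q}$, regard $\xi$ as a function constant on cells and put $\Xi(x',z)=\big|\int_0^z\xi(x',\tau)\,d\tau\big|$. Integration by parts on vertical lines gives
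$$\xi\cdot m(u)=\int\Xi\,(\nu_u\cdot e_d)\,d|Du|,\qquad0\le\Xi\le\tfrac1{2c}\ \text{ in the box}.$$
Thus $F+P_\xi$ is an interfacial energy with integrand in $\mathcal A_{3c}$. By Lemma 4 its infimum over $\mathcal V$ equals $\Psi(\xi)$. Now (2.2), (2.3) and (SG) give the hypothesis of Lemma 8 with $\varepsilon=Cs^{-n}=Ce_L$ and $\sigma^2=Cs$.

In both cases $\sigma^2L^{-n}\le Ce_L^{d+1}$. Lemma 8, together with (3.3) and (3.4), gives
$$(1-2\theta)\,\mathcal E(L/2)\le\mathcal E(L)+Ce_L/\theta.$$
Use this at scale $2^kL$ with $\theta_k=1/(4k^2)$, for $k\ge1$. Since $\prod_k(1-2\theta_k)>0$,
$$\mathcal E(L)\le C\limsup_{k\to\infty}\mathcal E(2^kL)+C\sum_{k\ge1}k^2e_{2^kL}.$$
The sum is at most $Ce_L$. The limit superior is zero, because tiling gives $\mathcal E(L')\le\mathbb EX_{T,2T}-g_{\rm hom}+T/L'$ for all $L'\ge T$. ∎

For $\ell\le t$, (3.5) and (3.2) give $\mathbb EX_{t,\ell}-g_{\rm hom}\le C\mathcal E(\ell/2)$. This proves Theorem 2. ∎

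## 5. Proof of Theorem 3(a)

In §5.1 and §5.2 we assume (V$_\sigma$) with $\sigma\le1/2$ and use columns of width $r=1$. Set
$$K=\lceil6\log_2(1/\sigma)\rceil,\qquad\lambda=K^3\sigma^2.$$

### 5.1 Pinning on a lattice of columns

Let $\Gamma\subset\mathbb Z^n$ be a coset of a subgroup of index $q$, with density $\operatorname{dens}\Gamma=1/q$. We also allow $\Gamma=\emptyset$, with density $0$. For $T\in\mathbb N$, let $\mathfrak m_\Gamma$ be the infimum of $F$ over those $u\in\bigcup_L\mathcal U_{T,L}$ that equal $u_0$ on the columns over $\Gamma$.

**Lemma 10.** $\ \limsup_{T\to\infty}T^{-n}\,\mathbb E\mathfrak m_\Gamma\le g_{\rm hom}+C(\operatorname{dens}\Gamma+\lambda)$.

*Proof.* For $\Gamma=\emptyset$ the limit is $g_{\rm hom}$. Otherwise let $\Lambda$ be the subgroup of which $\Gamma$ is a coset. Put $\gamma=1/(1+3d)$ and
$$W_k=\gamma2^{-k},\qquad\rho_k=2^k/K,\qquad\kappa_0=\gamma,\qquad\kappa_{k+1}=\kappa_k+dW_k(1+\rho_k).$$
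Then $\kappa_K\le\gamma(1+3d)=1$. Apply Lemma 8 with $\rho=\rho_k$ and $\theta=1/(4K)$, and let $L\to\infty$. For $0\le k<K$ this gives
$$\Big(1-\frac1{2K}\Big)\Delta_\infty(\kappa_k,W_k)\le\Delta_\infty(\kappa_{k+1},W_{k+1})+CK^2\sigma^2.$$
By (3.3) and Proposition 9,
$$\Delta_\infty(1,W_K)\le c^2/q+CW_K^{n/(d+1)}\le c^2/q+C\sigma^2,$$
since $W_K\le\sigma^6$ and $n/(d+1)\ge1/3$. Iterating gives $\Delta_\infty(\gamma,\gamma)\le C(1/q+\lambda)$.

Finally, let $\tilde u$ equal $u_0$ on the columns over $\Gamma$ and $u$ elsewhere. The $BV$ trace inequality for $u-u_0$ in each column gives, for some $A=A(d,c)\ge1$,
$$F(\tilde u)\le F(u)+c|D(\tilde u-u)|(\mathbb R^d)\le J_{A,A}(u)+A\,|\Gamma\cap[0,T)^n|.$$
Here $J$ is formed with the columns over $\Gamma$. Now apply (3.2). ∎

### 5.2 From lattices to the boundary of a cube

The boundary of a cube is not a coset, so Lemma 10 does not apply to it directly. We assemble a competitor for the cube from pieces of interfaces pinned on different cosets.

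**Proposition 11.** For integers $N\ge2$,
$$\mathbb EX_{N,\infty}-g_{\rm hom}\le C\Big(\frac{\log N}N+\lambda\Big).$$

*Proof.* *Step 1: a finite network.* Fix a large integer $T$ and a realization. Let $\Gamma$ range over $\emptyset$ and the finitely many cosets of index at most $N$. Choose $u_\Gamma$ admissible for $\mathfrak m_\Gamma$ with $F(u_\Gamma)\le\mathfrak m_\Gamma+1$. Note that $u_{\mathbb Z^n}=u_0$. All these functions lie in $\mathcal U(R)$ for some box $R=(0,T)^n\times(-L,L)$.

Partition $R$ according to the column and the values of all the $u_\Gamma$. The pieces of positive measure are the *vertices*. A vertex is a *source* if all $u_\Gamma$ equal $1$ on it, and a *sink* if all equal $0$. It is *upper* if $u_0=1$ on it, and *lower* otherwise.

An ordered pair $e=(A,A')$ of distinct vertices is an *edge* if its capacity
$$\mathsf c(e)=\int_{\partial^*A\cap\partial^*A'\cap R}g(x,\nu_A)\,d\mathcal H^n$$
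is positive, where $\nu_A$ is the inner normal. Edges join vertices in the same column or in nearest-neighbour columns. For a set $U$ of vertices, let $\partial U$ be the set of edges leaving $U$. The structure theorem for Caccioppoli partitions [AFP, Theorem 4.17] gives $F(\mathbf 1_U)=\sum_{\partial U}\mathsf c$.

A *cut* is a set containing all sources and no sinks. Every cut defines an element of $\mathcal U(R)$, and each $U_\Gamma=\{u_\Gamma=1\}$ is a cut. So the minimal cut capacity $\mathfrak v$ lies in $[\mathfrak m_\emptyset,\mathfrak m_\emptyset+1]$.

By the max-flow/min-cut theorem there is an antisymmetric function $f\le\mathsf c$ on edges that is divergence-free away from sources and sinks and has flux $\mathfrak v$ out of every cut. The *slack* $\mathsf c-f\ge0$ therefore satisfies
$$\sum_{\partial U_\Gamma}(\mathsf c-f)\le\mathfrak m_\Gamma-\mathfrak m_\emptyset+1.\tag{5.1}$$
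Edges from upper to lower vertices stay within a column. Let $j(p)$ be their total flux in column $p$. Then $|j(p)|\le c$ and $\sum_pj(p)=\mathfrak v$.

*Step 2: random cosets.* Let $I=y+\{0,\dots,N-1\}^n\subset\{0,\dots,T-1\}^n$. The *depth* of $p\in I$ is $\min_i\min\{p_i-y_i,\,y_i+N-1-p_i\}$. A vertex has the depth of its column, and an edge has the depth of its initial vertex.

Let $G_I$ be the subgraph induced by the columns over $I$. Let $K_+$ consist of its sources and its upper vertices of depth $0$. Let $K_-$ consist of its sinks and its lower vertices of depth $0$.

For each dyadic $s\in[4,N]$ fix a prime $q=q_s\in(s/4,s/2]$. Let $\mathsf P_{I,s}$ be the sum of the following $2n+1$ probability laws for $\Gamma$.

- For each face $\{p_i=h\}$ of $I$, the *wall law*: $\Gamma=\{p:p_i\equiv h\bmod k\}$, with $k$ uniform in $\{s-q+1,\dots,s\}$.
- The *hyperplane law*: $\Gamma=\{p:\alpha\cdot p\equiv\beta\bmod q\}$, with $(\alpha,\beta)$ uniform in $\mathbb F_q^n\times\mathbb F_q$.

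Let $\mathsf P_{I,2}$ be the point mass at $\mathbb Z^n$. Give each edge of $G_I$ the length
$$l_I(e)=128\sum_{s}\mathbf 1_{\{\operatorname{depth}e<2s\}}\;\mathsf P_{I,s}\{\Gamma:e\in\partial U_\Gamma\},$$
where $s$ runs over the dyadic numbers in $[2,N]$.

*Step 3: every directed path in $G_I$ from $K_+$ to $K_-$ has length at least $1$.* Say that $\Gamma$ *catches* the path if the path contains an edge of $\partial U_\Gamma$. This happens whenever the path visits a source or an upper vertex over $\Gamma$, and later a sink or a lower vertex over $\Gamma$.

The coset $\mathbb Z^n$ always catches the path, which settles the case of maximal depth less than $4$. Otherwise choose $s$ with the maximal depth in $[s,2s)$. It suffices to show that one of the laws in $\mathsf P_{I,s}$ catches the path with probability at least $1/128$.

If the path runs from a source to a sink, every $\Gamma$ catches it. If exactly one endpoint is a source or sink, the wall law of a face containing the other endpoint catches it surely. So suppose both endpoints lie over faces. Split the path at a vertex of depth at least $s$. For each $k\in\{s-q+1,\dots,s\}$, the first part visits the layer at distance $k$ from the initial face. The second part visits the layer at distance $k$ from the final face.

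Suppose the first part has a lower vertex in at least $q/4$ of its $q$ layers. Then the wall law of the initial face catches the path with probability at least $1/4$. The same holds for the final face if the second part has an upper vertex in at least $q/4$ of its layers.

In the remaining case there are sets $P_+$ and $P_-$, each of $\lceil3q/4\rceil$ columns, such that the first part has an upper vertex in each column of $P_+$ and the second part has a lower vertex in each column of $P_-$. Within each set we take the columns from distinct layers, so they are distinct modulo $q$.

Let $\Gamma$ have the hyperplane law and put $N_\pm=|P_\pm\cap\Gamma|$. The events $\{p\in\Gamma\}$ have probability $1/q$. Two of them are equal if the points are congruent modulo $q$, and independent otherwise. Hence $N_\pm$ have a common mean $\mu\in[3/4,1]$, variances at most $\mu$, and nonnegative covariance. In particular,
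$$\mathbb E_\Gamma(N_+-N_-)^2\le2\mu,\qquad\mathbb E_\Gamma(N_++N_-)^2\le8.$$
Since $N_++N_-=|N_+-N_-|$ unless $N_+N_->0$, the Cauchy–Schwarz inequality gives
$$2\mu\le\sqrt{2\mu}+\sqrt{8\,\mathbb P_\Gamma(N_+N_->0)}.$$
As $2\mu-\sqrt{2\mu}>1/4$, we get $\mathbb P_\Gamma(N_+N_->0)\ge1/128$. On this event the path is caught.

*Step 4: a competitor over $I$.* For $\tau\in(0,1)$, let $U^\tau$ be the set of vertices of $G_I$ at directed $l_I$-distance at most $\tau$ from $K_+$. By Step 3 it is disjoint from $K_-$. So it is admissible for the cell problem over $I$ with unrestricted height. Call the infimum of that problem $M(I)$.

The set $U^\tau$ differs from the set of upper vertices of $G_I$ only at vertices of positive depth that are neither sources nor sinks. At these vertices $f$ is divergence-free within $G_I$. Hence the flux out of $U^\tau$ in $G_I$ equals $\sum_{p\in I}j(p)$. An edge $e$ leaves $U^\tau$ for a set of $\tau$ of measure at most $l_I(e)$. Averaging in $\tau$ gives
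$$M(I)\le\sum_{p\in I}j(p)+\sum_{e\in G_I}l_I(e)\,(\mathsf c-f)(e).\tag{5.2}$$

*Step 5: averaging over $I$.* Fix a column $p$ and a scale $s$. The positions $y$ for which $p\in I$ has depth less than $2s$ are covered by $2n$ integer boxes with sides $2s,N,\dots,N$. So there are at most $CsN^{n-1}$ of them.

For $k\in(s/2,s]$, at most $CN^{n-1}$ of these positions put a given face in a given residue class modulo $k$. Summed over these positions, the wall laws thus give each coset weight at most $CN^{n-1}/s$. There are at most $ns^2$ wall cosets at scale $s$, each of density at most $2/s$. The hyperplane law does not depend on $I$ and has mean density $1/q\le4/s$.

Consequently there are deterministic weights $\mathsf w_s(\Gamma)\ge0$, independent of $T$, such that
$$\sum_{I:\,e\in G_I}l_I(e)\le\sum_{s,\Gamma}\mathsf w_s(\Gamma)\mathbf 1_{\{e\in\partial U_\Gamma\}},$$
$$\sum_\Gamma\mathsf w_s(\Gamma)\le CsN^{n-1},\qquad\sum_\Gamma\mathsf w_s(\Gamma)\operatorname{dens}\Gamma\le CN^{n-1}.$$
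Sum (5.2) over $I$. Since the slack is nonnegative, (5.1) gives
$$\sum_IM(I)\le N^n\mathfrak m_\emptyset+\sum_{s,\Gamma}\mathsf w_s(\Gamma)(\mathfrak m_\Gamma-\mathfrak m_\emptyset)+O_N(T^{n-1}).$$
Take expectations, divide by $T^n$ and let $T\to\infty$. By stationarity and Lemma 10,
$$N^n\,\mathbb EX_{N,\infty}\le N^ng_{\rm hom}+C\sum_s\big(N^{n-1}+\lambda sN^{n-1}\big).$$
Summing over dyadic $s\le N$ proves the proposition. ∎

### 5.3 Choice of scale

Choose $t'\in[\ell/(2C_1),\ell/C_1]$ with $t/t'\in\mathbb N$. By tiling and (2.1), $\mathbb EX_{t,\ell}\le\mathbb EX_{t',\infty}$. The number $\delta'=\sigma^2/t'^n$ is comparable to $\delta$. We may assume it is small, since the error is always at most $c$. Put
$$\mathsf L=\log(1/\delta'),\qquad N=\big\lceil(\delta'\mathsf L^2)^{-1/d}\big\rceil,\qquad r=t'/N.$$
The rescaled medium $g(rx,\nu)$ has the same $g_{\rm hom}$. It satisfies (V$_{\sigma'}$) with
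$$\sigma'^2=\sigma^2r^{-n}=\delta'N^n\in\Big[\delta',\ \frac C{N\mathsf L^2}\Big].$$
For this medium $K\le C\mathsf L$, so $\lambda\le C\mathsf L/N$. Proposition 11 gives
$$\mathbb EX_{t',\infty}-g_{\rm hom}\le C\mathsf L/N\le C\delta'^{1/d}\,\mathsf L^{1+2/d}.\qquad∎$$

## 6. Proof of Theorem 3(b)

Take a unit-intensity Poisson process $(y_i)$ in $\mathbb R^d$ with independent uniform signs $\epsilon_i$. Let $h$ be the convolution of $\operatorname{sign}\big(\sum_i\epsilon_i\mathbf 1_{B_{1/2}(y_i)}\big)$ with a standard mollifier supported in $B_{1/2}$. The field $h$ is stationary, symmetric in law, and of finite range. It satisfies $|h|\le1$ and has uniformly bounded derivatives.

Write $x=(x_1,x'',z)$ and $\nu=(\nu_1,\nu'',\nu_d)$; the middle components are absent if $d=2$. For small $\eta>0$ put
$$g(x,\nu)=|\nu_1|+\max\big\{(1+\eta h(x))|\nu_d|,\ |\nu''|/2\big\}.$$
This integrand lies between two positive constants independent of $\eta$. By Lemma 6, (V$_\sigma$) holds with $\sigma=C\eta$.

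*Upper bound on $g_{\rm hom}$.* Let $P=(0,S)\times(0,12)^{n-1}$ with $S$ large. Let $\varphi(x'')$ be the minimum of $4$ and the distance from $x''$ to the boundary of $(0,12)^{n-1}$, with $\varphi=4$ if $d=2$. Replace the flat interface over $P$ by the graph of $\varphi$, closed by vertical walls at the two ends. Since $|\nabla\varphi|\le1$, the energy increases by at most $C+\eta Z$, where
$$Z=\int_P\big(h(x',\varphi(x''))-h(x',0)\big)\,dx'.$$

The variable $Z$ is symmetric, and $\mathbb EZ^4\le CS^2$ by finite range. To bound its variance from below, take disjoint unit balls centred on the segment $(2,S-2)\times\{(6,\dots,6)\}\times\{0\}$, in number proportional to $S$. The conditional expectations of $Z$ given the process in the individual balls are orthogonal. Each involves only the flat term, and they have the same positive variance. Hence $\mathbb EZ^2\ge S/C$, and Hölder's inequality gives $\mathbb EZ_-\ge\sqrt S/C$.

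Tile the plane by copies of $P$, and make the replacement wherever the corresponding $Z$ is negative. With $S$ a large constant times $\eta^{-2}$, the mean gain per tile is at least $1$. The flat interface has mean energy $1$ per unit area, so
$$g_{\rm hom}\le1-\eta^2/C.$$

*Lower bound on $\mathbb EX_{t,t}$.* Choose $\eta$ so that $\eta^2t\log t=c_0$, a small constant. The vector field
$$\zeta(x)=\Big(-\eta\int_0^{x_1}\partial_zh(\tau,x'',z)\,d\tau,\ \ 0,\ \ 1+\eta h(x)\Big)$$
is smooth and divergence-free. For $x$ in the cube of side $t$, Hoeffding's inequality for finite-range sums gives $\mathbb P(|\zeta_1(x)|>1/2)\le Ct^{-1/(Cc_0)}$. Also $\zeta_1$ is $Ct$-Lipschitz on this cube. If $c_0$ is small, a union bound over $Ct^{2d}$ points shows that $|\zeta_1|\le1$ on the whole cube with probability at least $1-Ct^{-2}$.

On this event $\zeta(x)\cdot\nu\le g(x,\nu)$ throughout the cube. Every competitor then satisfies
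$$F(u)\ge\int\zeta\cdot Du=\int\zeta\cdot Du_0=\int_{(-t/2,t/2)^n}(1+\eta h(x',0))\,dx'.$$
Hence $\mathbb EX_{t,t}\ge1-Ct^{-2}$, and for large $t$,
$$\mathbb EX_{t,t}-g_{\rm hom}\ge\frac1{C\,t\log t}.$$
Finally, $\delta=\sigma^2t^{-n}$ is comparable to $t^{-d}/\log t$. The right side is therefore at least $C^{-1}\delta^{1/d}/\log(1/\delta)$. ∎

## References

- [AW] M. Aizenman, J. Wehr, *Rounding effects of quenched randomness on first-order phase transitions*, Comm. Math. Phys. 130 (1990).
- [Al] K. S. Alexander, *Approximation of subadditive functions and convergence rates in limiting-shape results*, Ann. Probab. 25 (1997).
- [AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
- [ACS] S. Armstrong, P. Cardaliaguet, P. Souganidis, *Error estimates and convergence rates for the stochastic homogenization of Hamilton–Jacobi equations*, J. Amer. Math. Soc. 27 (2014).
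- [BR] A. Bach, M. Ruf, *Fluctuation estimates for the multi-cell formula in stochastic homogenization of partitions*, Calc. Var. PDE 61 (2022), art. 84; arXiv:2105.13846.
- [BR2] A. Bach, M. Ruf, *Stochastic homogenization of functionals defined on finite partitions*, arXiv:2303.14024.
- [CL] L. Caffarelli, R. de la Llave, *Planelike minimizers in periodic media*, Comm. Pure Appl. Math. 54 (2001).
- [CDSZ] F. Cagnetti, G. Dal Maso, L. Scardia, C. I. Zeppieri, *Stochastic homogenisation of free-discontinuity problems*, Arch. Ration. Mech. Anal. 233 (2019).
- [DK] M. Damron, N. Kubota, *Rate of convergence in first-passage percolation under low moments*, arXiv:1406.3105.
- [DeG] B. Dembin, C. Garban, *Superconcentration for minimal surfaces in first passage percolation and disordered Ising ferromagnets*, arXiv:2301.11248.
- [DG] M. Duerinckx, A. Gloria, *Multiscale functional inequalities in probability: concentration properties*, ALEA 17 (2020).
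- [Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge, 2012.
- [RT] R. Rossignol, M. Théret, *Lower large deviations and laws of large numbers for maximal flows through a box in first passage percolation*, Ann. Inst. H. Poincaré Probab. Statist. 46 (2010).
- [Te] R. Tessera, *Speed of convergence in first passage percolation and geodesicity of the average distance*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018).
- [Z] Y. Zhang, *Limit theorems for maximum flows on a lattice*, arXiv:0710.4589.
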